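\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{\bf The Ramsey Number $R(3,G)$\\ for Almost All Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the triangle Ramsey number of a typical regular graph
asymptotically, including the leading constant. For fixed $d$, almost every
$d$-regular graph $G$ on $k$ vertices satisfies
$$R(3,G)=\Big(\frac{1}{16\cos^3(2\pi/9)}+o(1)\Big)\frac{kd}{\log d},$$
where $o(1)$ tends to $0$ as $d$ grows. The constant is $0.1390\ldots$.
This is the sharp form of Brandt's theorem that $R(3,G)/k$ is unbounded in $d$.

The lower bound comes from random subsets of generalized quadrangles of order
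$(q,q^2)$. The upper bound comes from a second moment argument which, after a
reweighting of the vertices, applies to every triangle-free graph.
\end{abstract}

\section{Notation and Preliminaries}

The Ramsey number $R(3,G)$ is the least $n$ for which $G$ is a subgraph of the
complement of every triangle-free graph of order $n$. We write $R(3,k)$ when
$G=K_k$. Logarithms are natural. For a non-negative vector $x$ we put
$x(S)=\sum_{v\in S}x_v$, and $|x|$ is its total mass. The entropy of a
probability vector $\pi$ is $\Ent(\pi)$.

Let $F$ be a graph on a set $V$ of \emph{colors}, with loops allowed, and let
$A_F$ be its adjacency matrix. Under a coloring $V(G)\to V$, an edge of $G$ is
\emph{bad} if the colors of its ends are adjacent in $F$. The \emph{profile} of
a coloring is the probability vector of its color frequencies.

\emph{Almost every} $d$-regular graph has a property if the proportion of
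labeled $d$-regular graphs of order $k$ having it tends to $1$, where $d$ is
fixed, $dk$ is even and $k\to\infty$. It suffices to prove such statements in
the pairing model \cite{Wor}: give each vertex $d$ half-edges, list all
half-edges in random order, and join them in consecutive pairs to form $N=dk/2$
edges. Fix $V$, a coloring $\tau$ with profile $\sigma$, and a symmetric matrix
$W\ge0$. Then
\begin{equation}\label{pair}
\mathbb E\prod_{ab\in E(G)}W(\tau(a),\tau(b))\le
k^{O(1)}\Big(\sum_{v,w}\sigma_v\sigma_wW(v,w)\Big)^{N}.
\end{equation}
Indeed, the colors in the list are independent samples from $\sigma$,
conditioned on having exactly the expected frequencies, and this event has
probability at least $(2N+1)^{-|V|}$.

Throughout the paper,
$$\varphi=\frac1{2\cos(2\pi/9)}=0.6527\ldots,\qquad
c=\frac{\varphi^3}{2}=0.1390\ldots.$$
The triple angle formula gives $\varphi^3=3\varphi^2-1$, and therefore
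\begin{equation}\label{const}
2c(2-a)-a(1-a^2)=(a-\varphi)^2(a+2\varphi)\ge0\qquad(0\le a\le1).
\end{equation}

Section~2 states the main theorem and compares it with earlier work. Section~3
develops two tools, which are applied to the lower bound in Section~4 and to
the upper bound in Section~5.

\section{Summary of Prior and New Results}

For small $G$ the numbers $R(3,G)$ have been studied by computer. Brinkmann,
Goedgebeur and Schlage-Puchta \cite{BGS} settled nearly all graphs of order 10.
Goedgebeur and Radziszowski \cite{GR} settled three further cases, including
$R(3,K_{10}-e)=37$.

For large $G$, two extremes have received most attention. For $K_k$, and hence
for $K_k-e$, the order of magnitude is $k^2/\log k$ \cite{AKS,Kim}. The leading
constant is only known to be between $1/2$ \cite{HHKP} and $1$ \cite{She}. At
the other extreme, $R(3,G)=2k-1$ for large connected graphs of order $k$ with
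bounded degree and sublinear bandwidth \cite{ABS}. Burr \cite{Burr} conjectured
that bounded degree alone is enough. Brandt \cite{Bra} disproved this using
expanders, and Nikiforov and Rousseau \cite{NR} showed that almost every
100-regular graph is a counterexample. The following bounds were known for
typical regular graphs.

\begin{thm}[\cite{Bra}; \cite{Sid,GK}]
There is a function $h(d)\to\infty$ such that almost every $d$-regular graph $G$
of order $k$ satisfies $h(d)k\le R(3,G)\le dk+1$.
\end{thm}

We close this gap. Table~1 places the result among the known ones.

\begin{thm}\label{main}
For every $\eps_0>0$ there is $d_0$ such that, for each $d\ge d_0$, almost every
$d$-regular graph $G$ of order $k$ satisfies
$$\text{\rm(a)}\ \ R(3,G)\ge(c-\eps_0)\frac{kd}{\log d},\qquad\quad
\text{\rm(b)}\ \ R(3,G)\le(c+\eps_0)\frac{kd}{\log d}.$$
The same holds if the triangle is replaced by any fixed $3$-chromatic graph
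containing a triangle, such as $K_4-e$.
\end{thm}

\begin{proof}
Part (a) is proved in Section~4, and it passes to every graph containing a
triangle by monotonicity. Part (b) and its extension are proved in Section~5.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
$G$ of order $k$&lower bound&upper bound\\
\hline
$K_k$, $K_k-e$&$k^2/(2\log k)$&$k^2/\log k$\\
connected, bounded degree, bandwidth $o(k)$&$2k$&$2k$\\
almost every $d$-regular graph&$\boldsymbol{ckd/\log d}$&$\boldsymbol{ckd/\log d}$\\
\hline
\end{tabular}
\caption{Leading terms of bounds on $R(3,G)$, with the new ones in bold.}
\end{table}

Here is an informal explanation of the constant. Take a triangle-free graph with
$rk$ vertices and degree $ak$. The hardest such graphs are blow-ups with
$r^{2+o(1)}$ classes, of which $r^{1+o(1)}$ form a neighborhood. Put $ak$
vertices of $G$ into one neighborhood and the others anywhere. This offers
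entropy $(2-a)\log r$ per vertex, while avoiding bad edges costs
$(d/2)(a/r)(1-a^2)$ per vertex. By \eqref{const}, the entropy suffices for every
$a$ exactly when $r\log r\ge cd$.

Several ingredients are taken from earlier work. Blow-ups are the usual source
of counterexamples to Burr's conjecture \cite{Bra,NR}. Generalized quadrangles
appear in Ramsey constructions in \cite{DR,KMV}, and random sampling from
pseudorandom graphs in \cite{MV}. Lemma~\ref{gq} is in the spirit of the
Friedgut--Kalai--Naor theorem \cite{FKN}. The regularity reduction goes back to
\cite{CRST}. The second moment calculation follows those for proper colorings
\cite{AN,KPW}. It is combined with concentration as in \cite{Fri}, and with
three spare colors as in \cite{SS,Luc}. The main new steps are
Lemmas~\ref{gq}, \ref{opt} and~\ref{coupling}.

Our upper bound depends on the randomness of $G$. It does not determine the
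constant for $R(3,k)$, and the Erd\H os--S\'os problem on $R(3,k)-R(3,k-1)$
discussed in \cite{GR} is not settled here.

\section{Methods}

\subsection*{Sparse Sets in a Generalized Quadrangle}

For each prime $q$ there is a generalized quadrangle of order $(q,q^2)$
\cite{PT}. Its point set $P$ has size $(q+1)(q^3+1)$. Each line has $q+1$
points, each point is on $q^2+1$ lines, and two points are on at most one line.
A point outside a line is collinear with exactly one point of that line. Call
distinct collinear points adjacent, and let $A_P$ be the adjacency matrix. The
degree is $q^3+q$, and every triangle lies in a line. Two distinct points have
$q-1$ common neighbors if they are adjacent and $q^2+1$ otherwise. By a theorem
of Bose and Shrikhande (see \cite[1.2.4]{PT}), any three distinct pairwise
non-adjacent points have exactly $q+1$ common neighbors.

In this subsection $q\to\infty$. For real functions on $P$ define
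$$\int f=q^{-3}\sum_zf(z),\qquad h_f=q^{-2}A_Pf,\qquad g_f=h_f-\int f,$$
$$e(f,f')=\int fh_{f'},\qquad\langle f,f'\rangle=\int g_fg_{f'},\qquad
\|f\|^2=\langle f,f\rangle.$$
The form $\langle\cdot,\cdot\rangle$ is positive semidefinite. Expanding it with
$$A_P^2=(q^2+1)J-(q^2-q+2)A_P+(q^3-q^2+q-1)I$$
gives
\begin{equation}\label{form}
\langle f,f'\rangle=a_1\int f\int f'-a_2\,e(f,f')+\frac{a_3}{q}\int ff',
\qquad 1-O(1/q)\le a_i\le1,
\end{equation}
where the $a_i$ depend only on $q$. Thus $\|f\|^2\le(\int f)^2+q^{-1}\int f^2$
for $f\ge0$. For $[0,1]$-valued functions with integrals at most 2 all terms in
\eqref{form} are therefore bounded, and
\begin{equation}\label{form2}
\langle f,f'\rangle=\int f\int f'-e(f,f')+o(1),\qquad
\|f\|^2=-\int fg_f+o(1).
\end{equation}
So $\|f\|^2$ measures the shortage of edges in $f$.

\begin{lem}\label{gq}
If $0\le f\le1$ and $x=\int f\le1/\varphi$, then
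$\|f\|^2\le1+\varphi(x-1)+o(1)$, uniformly in $f$.
\end{lem}

\begin{proof}
Put $E=\|f\|^2$, $h=h_f$, $g=g_f$ and $e=e(f,f)$. For $x\le1$ the claim follows
from $E\le x^2+o(1)$. We may thus assume that $x>1$ and $E\ge1+\varphi(x-1)$.
Then $\kappa=E/x\ge\varphi(2-\varphi)>0.879$. We will find a neighborhood which
carries much of $f$.

Let $g_+$ and $g_-$ be the positive and negative parts of $g$. By \eqref{form2},
$\int fg_-\ge E-o(1)$. H\"older's inequality gives
$\int g_-^2\ge\kappa^2x-o(1)$ and $\int g_-^3\ge\kappa^3x-o(1)$. Since
$\int g^2=\kappa x$, for large $q$ we obtain
\begin{equation}\label{mom}
E<2,\qquad\int g_+^2\le0.107x,\qquad\int g_-^3\ge0.679x.
\end{equation}
An ordered triple of points, not necessarily distinct, in which $j$ of the three
pairs are adjacent has at least $q+1-jq$ common neighbors. Hence
$\int h^3\ge(q+1)x^3-3xe$. We also have $\int h^2=qx^2-e+o(1)$,
$\int h=qx+o(1)$ and $\int1=q+1+o(1)$. Expanding $(h-x)^3$ yields
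$\int g^3\ge-o(1)$. With \eqref{mom} this gives
\begin{equation}\label{cube}
\int_{g\ge3}g^3\ge(0.679-3\cdot0.107)x-o(1)\ge0.35x.
\end{equation}

For $t\ge3$ let $Y=\{g\ge t\}$ and $y=\int1_Y$. Then $e(1_Y,f)\ge(x+t)y$, so
\eqref{form} gives $-\langle1_Y,f\rangle\ge0.9ty$. By Cauchy--Schwarz,
$(0.9ty)^2\le2(y^2+y/q)$, and hence $y\le4/(qt^2)$. Summing over dyadic values
of $t$, the points with $3\le g<10^{-4}q$ contribute at most $64\cdot10^{-4}$ to
\eqref{cube}. The same estimate shows that only $O(1)$ points $z$ have
$g(z)\ge10^{-4}q$. For these points put $a_z=\int_{N(z)}f=h(z)/q$. Their
neighborhoods overlap in $O(q^2)$ points, so $\sum a_z\le x+o(1)$. They
contribute at most $\sum a_z^3$ to \eqref{cube}. Consequently one of them has
$a_z^2\ge0.34$. For this $z$ and $a=a_z$ we have
$$x-1<0.54<a\le1+o(1).$$

Let $u=1_{N(z)}$ and $f_0=f-fu$. The function $h_u$ is $O(1/q)$ on $N(z)$ and
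$1+o(1)$ outside $N(z)\cup\{z\}$. It follows from \eqref{form} that
$\|u\|^2=1+o(1)$, $\langle u,f_0\rangle=o(1)$ and $\|fu-au\|=o(1)$. Therefore
$$E=a^2+\|f_0\|^2+o(1)\le a^2+(x-a)^2+o(1)\le1+(x-1)^2+o(1).$$
As $x-1<\varphi$, the lemma follows.
\end{proof}

\subsection*{Second Moment Criterion}

Let $F$ be a graph on $V$ and let $\pi$ be a positive probability vector on $V$.
Let $W\ge0$ be a symmetric matrix which vanishes on the edges of $F$ and has
$\sum_wW(v,w)\pi_w=1$ for every $v$. Put $M=1-W$. Here and in Section~5,
integrals are taken with respect to $\pi$ in each variable. A \emph{coupling} is
a function $\Theta\ge0$ on $V^2$ whose integral in either variable is
identically 1. Define
$$I(\Theta)=\int\Theta\log\Theta,\qquad
Q(\Theta,\Theta')=\int\Theta(v,v')\,\Theta'(w,w')\,M(v,w)\,M(v',w').$$

\begin{lem}\label{second}
Suppose that $(d/2)Q(\Theta,\Theta)\le I(\Theta)$ for every coupling $\Theta$.
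Then almost every $d$-regular graph has a coloring with profile $\pi+o(1)$ and
$o(k)$ bad edges.
\end{lem}

\begin{proof}
Choose class sizes $k_v=\pi_vk+O(1)$ with sum $k$. Choose non-negative integers
$n_{vw}=N\pi_v\pi_wW(v,w)+O(1)$ with $\sum_w(n_{vw}+n_{wv})=dk_v$. To do so,
round down with a bounded margin and pair the leftover half-edges arbitrarily.
Let $Z$ count the colorings with these class sizes for which the pairing has
exactly $n_{vw}$ ordered pairs colored $(v,w)$, for all $v,w$. Such a coloring
has $O(1)$ bad edges. With $S=\int W\log W$, Stirling's formula gives
$$\mathbb EZ=\frac{k!}{\prod k_v!}\cdot\frac{N!}{\prod n_{vw}!}\cdot
\frac{\prod(dk_v)!}{(2N)!}=\exp\big(k\Ent(\pi)-NS+o(k)\big).$$
For a coloring counted by $Z$, the product of $W+1/k$ over the edges is at least
$e^{NS-o(k)}$. Regard a pair of colorings as one coloring by $V^2$, and apply
Markov's inequality and \eqref{pair} to the product of the two weights. There
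are polynomially many joint profiles, and their limit points have the form
$\Theta(v,v')\pi_v\pi_{v'}$ with $\Theta$ a coupling. Such a profile has entropy
$2\Ent(\pi)-I(\Theta)$, and its mean edge weight is $1+Q(\Theta,\Theta)$. By
compactness,
$$\mathbb EZ^2\le e^{o(k)}(\mathbb EZ)^2\max_\Theta
\Big(e^{-I(\Theta)}\big(1+Q(\Theta,\Theta)\big)^{d/2}\Big)^k
\le e^{o(k)}(\mathbb EZ)^2.$$
Thus $Z>0$ with probability $e^{-o(k)}$.

Let $Y$ be the least number of bad edges in a coloring with class sizes $k_v$.
Transposing two half-edges changes $Y$ by at most 2. Azuma's inequality gives
$\mathbb P(|Y-\mathbb EY|\ge s)\le2e^{-\Omega(s^2/N)}$. Since $Y=O(1)$ with
probability $e^{-o(k)}$, we get $\mathbb EY=o(k)$, which proves the lemma.
\end{proof}

\section{Lower Bound on $R(3,G)$}

The quadrangle has about $q^4$ points, which offers too much entropy. We keep
only $q^{2+o(1)}$ of them.

\begin{lem}\label{base}
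For every small $\eps>0$ and every large prime $q$, there is a triangle-free
graph $F$ of order $m\ge q^2$ such that
$$q\,\pi^TA_F\pi\ge(\varphi^2-14\eps)\frac{\Ent(\pi)}{\log q}$$
for every probability vector $\pi$ with all $\pi_v\le(1-\eps)\varphi q/m$.
\end{lem}

\begin{proof}
Let $\lambda=\log^4q$. Put each point of $P$ into $X$ independently with
probability $\lambda/q^2$. With probability $1-o(1)$ we have
$m=|X|=(1+o(1))\lambda q^2$. Let $B$ be the graph of all pairs in $X$ which lie
on a line containing at least three points of $X$. Let $F$ consist of the other
adjacent pairs in $X$. Then $F$ is triangle-free. In the Appendix we show that,
with probability $1-o(1)$,
\begin{equation}\label{del}
\pi^TA_B\pi=o(1/q)\quad\text{for all probability vectors $\pi$ on $X$ with }
\max_v\pi_v\le q/m.
\end{equation}

\emph{Comparing $X$ with $P$.} For a probability vector $\sigma$ on $P$ let
$h=qA_P\sigma$. We claim that with probability $1-o(1)$, for all $\sigma$ and
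all $t\in[0,2]$,
\begin{equation}\label{level}
\frac{|X\cap\{h\le t\}|}{m}\le(1+\eps)\frac{|\{h\le t+\eps\}|}{|P|}+\frac\eps q.
\end{equation}
Draw $\lceil q\log^2q\rceil$ independent points from $\sigma$, and define
$\hat h$ from their empirical distribution. By Chernoff's bound, some outcome
has $|\min(\hat h,3)-\min(h,3)|\le\eps/2$ at every point of $P$. Then
$$\{h\le t\}\subseteq\{\hat h\le t+\eps/2\}\subseteq\{h\le t+\eps\}.$$
There are only $\exp(O(q\log^3q))$ possibilities for the middle set $Z$. For
each of them, the probability that
$|X\cap Z|>(1+\eps/2)\lambda|Z|/q^2+\eps\lambda q/2$ is
$\exp(-\Omega(\lambda q))$. A union bound proves the claim. Fix $X$ satisfying
\eqref{del} and \eqref{level}.

Let $\mu\ge0$ be a vector on $X$ with $|\mu|\le1$ and entries at most
$\theta/m$, where $2\le\theta\le q$. Form a vector $\tilde\mu$ on $P$ of the
same mass by filling the points in increasing order of $h$, each up to
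$(1+\eps)\theta/|P|$. The average of $h$ over $P$ is at most 1, so $\tilde\mu$
is supported on $\{h\le2\}$. By \eqref{level},
$\mu(\{h>t\})\ge\tilde\mu(\{h>t+\eps\})-\eps$ for $0\le t\le2$. Integrating in
$t$ gives
\begin{equation}\label{transfer}
q\,\sigma^TA_P\mu\ge q\,\sigma^TA_P\tilde\mu-3\eps.
\end{equation}

\emph{Counting edges.} Split $\pi$ into its entries larger than $q^{1-\eps}/m$,
of total mass $w$, and the rest. Then
\begin{equation}\label{ent}
\Ent(\pi)\le\log m-w(1-\eps)\log q+\log2\le(2-w+\eps+o(1))\log q.
\end{equation}
Apply \eqref{transfer} to the two parts, with $\theta=(1-\eps)\varphi q$ and
$\theta=q^{1-\eps}$ respectively. Taking $\sigma=\pi$ replaces $\pi$ by a
probability vector $\sigma_1$ on $P$. Taking $\sigma=\sigma_1$ replaces $\pi$ by
another one, $\sigma_2$. With $f_i=q^3\sigma_i$ we obtain
$$q\,\pi^TA_P\pi\ge q\,\sigma_1^TA_P\sigma_2-12\eps=e(f_1,f_2)-12\eps.$$
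Each $f_i$ has the form $\varphi f+f'$, where $0\le f\le1$, $\int f=w/\varphi$,
$0\le f'\le2q^{-\eps}$ and $\int f'\le1$. By \eqref{form2},
$\|f'\|^2\le(\int f'^2)^{1/2}\|f'\|+o(1)$, so $\|f'\|=o(1)$. Lemma~\ref{gq} now
gives $\|f_i\|^2\le\varphi^2(1-\varphi+w)+o(1)$. By \eqref{form2} and
Cauchy--Schwarz,
$$e(f_1,f_2)\ge1-\varphi^2(1-\varphi+w)-o(1)=\varphi^2(2-w)-o(1).$$
Together with \eqref{del} and \eqref{ent}, this shows that
$q\,\pi^TA_F\pi\ge\varphi^2\Ent(\pi)/\log q-14\eps$. It remains to note that
$\Ent(\pi)\ge\log(m/q)\ge\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We may assume $\eps_0<c$. Put $r=(c-\eps_0)d/\log d$ and take $\eps$ small in
terms of $\eps_0$. Let $q$ be the least prime exceeding $r/((1-2\eps)\varphi)$.
By the prime number theorem, as $d\to\infty$,
$$\frac{d(\varphi^2-14\eps)}{2q\log q}\longrightarrow
\frac{(1-2\eps)\varphi(\varphi^2-14\eps)}{2(c-\eps_0)}>1+\eps.$$
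Take $F$ from Lemma~\ref{base}. Replace each vertex by an independent set of
size $\lceil rk/m\rceil$ and each edge by a complete bipartite graph. The result
is triangle-free and has at least $rk$ vertices. For large $k$, a copy of $G$ in
its complement gives a coloring without bad edges whose profile $\pi$ satisfies
the hypothesis of Lemma~\ref{base}. By \eqref{pair}, the expected number of such
colorings with a given profile is at most
$$k^{O(1)}\exp\Big(k\Ent(\pi)-\frac{dk}2\,\pi^TA_F\pi\Big)\le
k^{O(1)}q^{-\eps k}.$$
There are polynomially many profiles, so almost every $G$ has no such copy.
\end{proof}

\section{Upper Bound on $R(3,G)$}

Fix $0<\gamma<1/10$ and put $\eta=\gamma/1000$. Define $r$ by
$r\log r=cd/(1-\gamma)^2$, and let
$$\ell=\log r,\qquad D=d/\ell=(1-\gamma)^2r/c,\qquad r_0=(1-\gamma)r.$$
Since $\gamma$ is arbitrary, it suffices to prove that, for large $d$, almost
every $G$ has $R(3,G)\le\lceil rk\rceil$.

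A \emph{template} is a graph $F$ on a set $V$ of $t$ colors which is the
edge-disjoint union of a triangle-free graph $F_1$ and a graph $F_2$, where
$F_2$ contains all loops and its neighborhoods have size at most $r^{-10}t$. We
write $A=A_F$, and $N(v)$, $N_1(v)$ for neighborhoods in $F$, $F_1$. In
Lemmas~\ref{start}--\ref{coupling}, $d$ is large, and all asymptotic estimates
refer to $d\to\infty$. They depend on $\gamma$ but not on the template.

\subsection*{Initial Weights}

A \emph{weighting} is a vector $x\in[0,r_0/t]^V$. A \emph{sharing} is a function
$\omega:V^2\to[0,2]$ which vanishes outside $F$ and satisfies
$\omega(v,w)+\omega(w,v)\ge A(v,w)$. It divides the cost of each edge of $F$
between its ends. Put
$$L_x(v,U)=D\sum_{w\in U}\omega(v,w)x_w,\qquad
z_x(v)=L_x(v,V)+\frac{\log(1+tx_v)}{\ell}.$$

\begin{lem}\label{start}
Every template has a sharing and a weighting $x$ such that $|x|\ge1-o(1)$ and
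$z_x(v)\le2-\gamma+o(1)$ for all $v\in\supp x$.
\end{lem}

\begin{proof}
Set $\omega=1$ on $F_2$. These pairs contribute $o(1)$ to each $z_x(v)$, and we
ignore them below. Let $S$ be a largest neighborhood in $F_1$ and let
$a=r_0|S|/t$. The set $S$ is independent in $F_1$. If $a\ge1$, take $\omega=A$
and let $x$ be the uniform probability vector on $S$.

Suppose that $a<1$. Put $\beta=(2-a)/(1-a^2)\ge1$ and $p=2(1-\gamma)\beta/D$. By
\eqref{const}, $pr_0=2c\beta\ge a$, so all degrees in $F_1$ are at most $pt$.
For $s\ge0$ let $y(s)$ be the positive root of
$$\beta y^2+2\beta sy=2y+s.$$
Then $y(a)=1-a$. In terms of $j=2\beta y-1\in(0,3]$ the equation reads
$s=(3/j+2-j)/(4\beta)$. This function of $j$ is decreasing and convex. Hence
$y(s)$ is decreasing and convex, with values in $(1/(2\beta),2/\beta]$.

Set $x_u=r_0/t$ for $u\in S$. For $w\in V$ put $s_w=x(S\cap N_1(w))/p$ and
$y_w=y(s_w)$, and for $w\notin S$ set $x_w=y_w/t$. The average of $s_w$ over $V$
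is at most $a$. Jensen's inequality gives $|x|\ge a+y(a)-2|S|/t=1-o(1)$.

On the edges of $F_1$, with $u\in S$ and $w,w'\notin S$, define
$$\omega(u,w)=\frac1{2\beta y_w},\qquad\omega(w,u)=1-\omega(u,w),\qquad
\omega(w,w')=\frac{y_w}{2y_{w'}}.$$
This is a sharing, by the inequality of arithmetic and geometric means. The
edges of $F_1$ contribute at most $Dp/(2\beta)=1-\gamma$ to $L_x(u,V)$. To
$L_x(w,V)$ they contribute at most
$$Dp\Big(\frac{y_w}2+s_w-\frac{s_w}{2\beta y_w}\Big)=2(1-\gamma).$$
Since $tx_u\le r$ and $tx_w\le2$, the lemma follows.
\end{proof}

\subsection*{Optimal Weights}

The second moment can fail for these weights, for example when $F$ is a blow-up
of a graph with far fewer than $r^2$ vertices. We show that any such obstruction
can be used to improve the weights. Keep the sharing from Lemma~\ref{start}. For
a vector $b\ge0$ let
$$U(b)=\{w\in V:\ b(N(w))\ge r^{-\eta}\}.$$

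\begin{lem}\label{opt}
There is a weighting $x$ with $|x|\ge1-3\eta$ and the following properties.
\begin{itemize}
\item[\rm(a)] If $x_v>0$, then $z_x(v)\le2-\gamma/4$ and $x(N(v))=O(1/r)$.
\item[\rm(b)] Let $1\le u\le2$, and let $b\ge0$ satisfy $0<|b|\le1$ and
$b\le2r^ux$. Suppose that $r^utx_v\le r^{2-5\eta}$ for all $v\in\supp b$. Then
$L_x(v,U(b))\le u-1/2$ for some $v\in\supp b$.
\end{itemize}
\end{lem}

\begin{proof}
Define
$$\psi(z)=1-\eta z-(4/\gamma)^2\max(0,z-2+\gamma/2)^2,\qquad
\Phi(x)=\sum_vx_v\psi(z_x(v)).$$
For $z\ge0$ we have $\psi\le1$ and $\psi'\le-\eta$, and $\psi'$ is Lipschitz.
Let $x$ maximize $\Phi$ over all weightings, and write $z_v=z_x(v)$. By
Lemma~\ref{start}, $|x|\ge\Phi(x)\ge1-3\eta$. If $x_v>0$, then
$\partial\Phi/\partial x_v\ge0$, which implies
\begin{equation}\label{kkt}
D\sum_wx_w|\psi'(z_w)|\,\omega(w,v)\le\psi(z_v).
\end{equation}
In particular $\psi(z_v)\ge0$, so $z_v\le2-\gamma/4$. Also
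$D\sum_w\omega(w,v)x_w\le1/\eta$ and $L_x(v,V)\le2$. Adding these gives
$x(N(v))\le(2+1/\eta)/D$. This proves (a).

Suppose that (b) fails for $u$ and $b$. Then $U(b)$ contains some color $w_0$.
As $b_v\le2r^2/t$, every neighborhood in $F_2$ has $b$-mass at most $2r^{-8}$.
Let $b'$ be the restriction of $b$ to $N_1(w_0)$. Then $|b'|\ge r^{-\eta}/2$,
and $\supp b'$ is independent in $F_1$.

For $s\in[r^{-1+3\eta},r^{-1+4\eta}]$ put $y_w=Ds\,b'(N(w))$. The ratios $y_w/s$
do not depend on $s$, and $\sum_wx_wy_w/s=O(|b'|)$ by (a). If $\log s$ is chosen
uniformly in its range, then the mean of $\min(y_w,1/y_w)$ is at most
$2/(\eta\ell)$ for each $w$ with $y_w>0$. We can therefore fix $s$ so that
\begin{equation}\label{scale}
\sum_wx_w\min(y_w^2,1)=o(s|b'|).
\end{equation}
Let $Z=U(b)\cup\{w:y_w>1\}$. By (a),
$x(U(b))\le r^\eta\sum_wx_wb(N(w))=O(r^{\eta-1})$. With \eqref{scale} this gives
$x(Z)=o(s|b'|)$.

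Obtain $x'$ from $x$ by setting the entries in $Z$ to zero and then adding
$sb'$. For $v\in\supp b'$ we have
$$tx'_v\le3r^{u-1+4\eta}\,tx_v\le3r^{1-\eta}\le r_0,$$
so $x'$ is a weighting. For these $v$, the logarithmic term in $z_v$ rises by at
most $u-1+4\eta+o(1)$. Removing $U(b)$ lowers $L_x(v,V)$ by more than $u-1/2$.
Adding $sb'$ raises it by only $o(1)$, because $\supp b'$ is independent in
$F_1$. Hence $z_{x'}(v)\le z_v-1/3$, and
$\psi(z_{x'}(v))\ge\psi(z_v)+\eta/3$.

For every $w\notin Z$ we have $z_{x'}(w)\le z_w+\lambda_w$, where
$\lambda_w=Ds\sum_v\omega(w,v)b'_v\le2y_w$. Thus
$$\psi(z_{x'}(w))\ge\psi(z_w)-|\psi'(z_w)|\lambda_w-O(y_w^2).$$
By \eqref{kkt}, $\sum_wx_w|\psi'(z_w)|\lambda_w\le s\sum_vb'_v\psi(z_v)$.
Combining these estimates with \eqref{scale}, we find that
$$\Phi(x')-\Phi(x)\ge\frac\eta3\,s|b'|-x(Z)-o(s|b'|)>0.$$
This contradicts the choice of $x$.
\end{proof}

\subsection*{Verifying the Criterion}

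Take $x$ from Lemma~\ref{opt}. By part (a), we can greedily choose three
pairwise non-adjacent \emph{spare colors} in $\supp x$. Restrict $x$ to the
colors adjacent to none of them, and normalize it to a probability vector $\pi$.
Only $O(1/r)$ of the mass is removed, so
\begin{equation}\label{pi}
\pi_v\le(1+5\eta)x_v\le(1-\gamma/2)r/t,\qquad
\delta:=\max_{v\in\supp\pi}\pi(N(v))=O(1/r).
\end{equation}
Since $F$ contains all loops, the spare colors are distinct and lie outside
$\supp\pi$.

\begin{lem}\label{coupling}
On $\supp\pi$ there is a matrix $W$ for which the hypothesis of
Lemma~\ref{second} holds.
\end{lem}

\begin{proof}
For a vector $g$ with entries in $[1,1+3\delta]$ let $\bar g=\sum_w\pi_wg_w$.
The vector with entries $\bar g/(\bar g-\sum_wA(v,w)\pi_wg_w)$ lies in the same
box. By Brouwer's theorem this map has a fixed point $g$. Then
$W(v,w)=(1-A(v,w))g_vg_w/\bar g$ has the required row sums. The matrix $M=1-W$
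satisfies $|M|\le A+7\delta$. So every row of $|M|$ has integral at most
$8\delta$, and $M$ has operator norm at most $8\delta$ on $L^2(\pi)$.

Let $\Theta$ be a coupling and let
$I=I(\Theta)=\int(\Theta\log\Theta-\Theta+1)$; the last integrand is
non-negative. Let $\Xi$ equal $\Theta$ where $\Theta>r^{1-\eta}$ and $0$
elsewhere. Put $\Lambda=\Theta-\Xi-1$ and $\mu=\int\Xi$. Then
\begin{equation}\label{info}
\int\Xi\log\Theta\le(1+o(1))I,\qquad\mu\le I,\qquad
\int\Lambda^2\le2r^{1-\eta}I.
\end{equation}
For the last inequality, note that $\theta\log\theta-\theta+1$ has second
derivative at least $r^{\eta-1}$ up to $\theta=r^{1-\eta}$, and that it exceeds
1 beyond that point.

Since $M$ annihilates constants, $Q(\Theta,\Theta)=Q(\Xi+\Lambda,\Xi+\Lambda)$.
We have
$$|Q(\Lambda,\Lambda)|\le(8\delta)^2\int\Lambda^2,\qquad
|Q(\Lambda,\Xi)|\le(8\delta)^2r^{1-\eta}\mu.$$
The marginals of $\Xi$ are at most 1, so
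$$Q(\Xi,\Xi)\le\int\Xi(v,v')\,\Xi(w,w')\,A(v,w)A(v',w')+O(\delta^2\mu).$$
Now $d\delta^2r^{1-\eta}=o(1)$. Using $A(v,w)\le\omega(v,w)+\omega(w,v)$ and
symmetry, we get
\begin{equation}\label{mainterm}
\frac d2\,Q(\Theta,\Theta)\le d\int\Xi(v,v')\,\omega(v,w)\,T(v',w)+o(1)I,
\end{equation}
where $T(v',w)=\sum_{w'}\Xi(w,w')A(v',w')\pi_{w'}$. Note that $T\le1$ and
$\int T\le\delta\mu$.

Fix $v'$. For each $v$ with $\Xi(v,v')>0$ define its \emph{level}
$u\in\{1,1+\eta,1+2\eta,\ldots\}$ by $r^{u-\eta}<\Theta(v,v')\le r^u$. We assign
to $v$ a set $U_v$ such that
\begin{equation}\label{load}
L_x(v,U_v)\le\min(u,2)-\gamma/5.
\end{equation}
If $u>2$ or $r^utx_v>r^{2-5\eta}$, take $U_v=V$. Then \eqref{load} follows from
$z_x(v)\le2-\gamma/4$.

For each level $u\le2$, let $b_v=\Xi(v,v')\pi_v$ on the remaining colors of that
level. Apply Lemma~\ref{opt}(b) repeatedly, each time deleting the color it
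supplies. This orders these colors as $v_1,v_2,\ldots$ so that
$U_{v_i}=U(b^{(i)})$ satisfies \eqref{load}, where $b^{(i)}$ is the restriction
of $b$ to $\{v_i,v_{i+1},\ldots\}$. Given $w$, consider the first $i$, if any,
with $w\notin U_{v_i}$. Then $b^{(i)}(N(w))<r^{-\eta}$. Summing over the $O(1)$
levels, we obtain, for every $w$,
\begin{equation}\label{light}
\sum_{v:\,w\notin U_v}\Xi(v,v')\,\pi_v\,\omega(v,w)=O(r^{-\eta}).
\end{equation}

By \eqref{light}, the terms of \eqref{mainterm} with $w\notin U_v$ contribute
$O(dr^{-\eta}\delta\mu)=o(1)I$ in total. For the other terms we use $T\le1$,
\eqref{pi} and \eqref{load}:
$$d\sum_{w\in U_v}\omega(v,w)\pi_w\le(1+5\eta)\,\ell\,L_x(v,U_v)
\le(1-\eta)(u-\eta)\ell\le(1-\eta)\log\Theta(v,v').$$
By \eqref{info}, we conclude that
$(d/2)Q(\Theta,\Theta)\le(1-\eta+o(1))I\le I$.
\end{proof}

\subsection*{Embedding}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
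Fix a large $d$ and let $k\to\infty$. We first show that, for each template,
almost every $G$ has a coloring without bad edges which uses each color at most
$(1-\gamma/2)rk/t+o(k)$ times.

Lemmas~\ref{second} and~\ref{coupling} give a coloring with profile $\pi+o(1)$
in which the ends of the bad edges form a set $S$ of size $o(k)$. There is
$C=C(d)$ such that, for $s\le k/C$, the expected number of $s$-sets spanning at
least $3s/2$ edges is at most $\binom ks(Cs/k)^{3s/2}$. The sum of these bounds
over $1\le s\le\alpha k$ tends to 0 for a small constant $\alpha>0$. Hence for
almost every $G$ the graph $G[S]$ is 2-degenerate. Recolor $S$ properly with the
three spare colors. No bad edge remains, and \eqref{pi} bounds the class sizes.

Now let $\Gamma$ be any triangle-free graph of order $\lceil rk\rceil$. Put
$\zeta=\gamma/(20d)$, and take $\xi>0$ sufficiently small in terms of $\gamma$
and $d$. Szemer\'edi's regularity lemma \cite{KS} divides all but a
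$\xi$-fraction of $V(\Gamma)$ into equal parts, whose number is at least $1/\xi$
and bounded in terms of $\xi$, with all but a $\xi$-fraction of the pairs
$\xi$-regular. Discard the parts which are irregular with more than a
$\sqrt\xi$-fraction of the parts. Let $V_1,\ldots,V_t$ remain. Each has size at
least $(1-\gamma/10)rk/t$.

Let $F_1$ consist of the regular pairs of density at least $\zeta$, and let
$F_2$ consist of the irregular pairs and the loops. By the embedding lemma
\cite{KS}, a triangle in $F_1$ would give a triangle in $\Gamma$. For small
enough $\xi$ it would give any prescribed 3-chromatic graph; this is the only
use of the hypothesis on $\Gamma$, so the proof also covers the extension in
Theorem~\ref{main}. Thus $F=F_1\cup F_2$ is a template. The number of templates
which can arise is bounded independently of $k$, so almost every $G$ has the
coloring described above for all of them.

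Embed the vertices of $G$ one at a time, putting those of color $i$ into $V_i$.
For a vertex $a$ choose an unused image which is non-adjacent in $\Gamma$ to the
images of the earlier neighbors of $a$, and which has at most $2\zeta|V_j|$
neighbors in $V_j$ for each color $j$ of a later neighbor of $a$. All pairs of
parts involved are regular and have density less than $\zeta$. So these
conditions exclude at most $d(2\zeta+\xi)|V_i|<\gamma|V_i|/3$ vertices, whereas
at least $\gamma|V_i|/3$ vertices are unused. This embeds $G$ in the complement
of $\Gamma$, and hence $R(3,G)\le\lceil rk\rceil$.
\end{proof}

\section*{Appendix: Removing the Triangles}

We prove \eqref{del}, in the notation of Lemma~\ref{base}. With probability
$1-o(1)$ the set $X$ has the following three properties.

\begin{itemize}
\item[(i)] \emph{Every line has at most five points of $X$, and $B$ has maximum
degree at most $q^{0.05}$.} There are $O(q^5)$ lines, and each has six points of
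$X$ with probability $O((\lambda/q)^6)$. The number of lines through a given
point which contain at least two other points of $X$ is binomial with mean
$O(\lambda^2)$, so Chernoff's bound applies.

\item[(ii)] \emph{Every $S\subseteq X$ with $|S|\le q^{1.2}$ contains at most
$q^{0.7}|S|$ adjacent pairs.} By Chernoff's bound, any two points have at most
$q^{0.1}$ common neighbors in $X$. Counting paths of length two shows that the
average degree in $S$ is at most $1+q^{0.05}|S|^{1/2}$.

\item[(iii)] Say that $S$ \emph{captures} a point of $X\setminus S$ if that
point is on a line through two points of $S$. \emph{Every $S\subseteq X$ with
$|S|\le q^{1.2}$ captures at most $20|S|$ points.} A fixed $s$-subset of $P$
with at most $q^{0.7}s$ adjacent pairs captures a binomial number of points,
with mean at most $q^{-1/4}s$. This number exceeds $20s$ with probability at
most $q^{-5s}$. Now take a union bound over at most $(2q^4)^s$ sets for each
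$s\ge1$, and use (ii).
\end{itemize}

Let $Y\subseteq X$ with $|Y|\le q^{1.1}$. Add the points it captures to form
$Y'$, so that $|Y'|\le21|Y|$. On each line carrying an edge of $B[Y]$ choose a
triple of points of $Y'$. Suppose that there are more than $10^4|Y'|$ such
lines. By repeatedly deleting points which lie in few triples, we find a
non-empty $Y''\subseteq Y'$ in which every point lies in at least $10^4$ triples
contained in $Y''$. Put each point of $Y''$ into $S$ independently with
probability $1/100$. The triples through a point are otherwise disjoint, so each
point of $Y''$ is captured with probability at least $0.99(1-1/e)>0.6$. But
$20\,\mathbb E|S|=0.2|Y''|$, which contradicts (iii). By (i), it follows that
$B[Y]$ has $O(|Y|)$ edges. This also applies to all subsets of $Y$, so $B[Y]$
has an orientation with bounded out-degrees.

Finally, take $Y=\{v:\pi_v\ge q^{-1.1}\}$. By the orientation, the edges inside
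$Y$ contribute $O(\max_v\pi_v)=O(1/(\lambda q))$ to $\pi^TA_B\pi$. By (i), the
other edges contribute at most $2q^{0.05}q^{-1.1}$. Both terms are $o(1/q)$,
which proves \eqref{del}.

\end{document}
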